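\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\me}{{\mathrm e}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Prob}{{\bf Pr}}
\newcommand{\ba}{\bar a}

\title{A Short Proof of the Definability Bounds for\\ Random Trees and the Giant Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $D(G)$ for the least quantifier depth of a first order sentence that
determines the graph $G$ up to isomorphism. Bohman, Frieze, {\L}uczak, Pikhurko,
Smyth, Spencer and Verbitsky proved that, with high probability, $D(G)$ is
$(1+o(1))\frac{\ln n}{\ln\ln n}$ for a random tree of order $n$ and
$\Theta(\frac{\ln n}{\ln\ln n})$ for the giant component of
${\cal G}(n,\frac cn)$, where $c>1$ is fixed.

We give a short proof of both results. It also shows that the constant for the
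giant component is $1$, whatever the value of $c$.
\end{abstract}

\section{Introduction}

We consider first order formulas about finite graphs. Variables range over
vertices, and the atomic formulas are $x=y$ and $x\sim y$ (adjacency). A sentence
\emph{defines} $G$ if the graphs satisfying it are exactly those isomorphic to
$G$. The \emph{depth} of a formula is the length of its longest chain of nested
quantifiers, and $D(G)$ is the least depth of a sentence defining $G$. This
parameter is surveyed in~\cite{PV}.

Kim, Pikhurko, Spencer and Verbitsky~\cite{KPSV} studied $D$ for random graphs.
Its order of magnitude for random trees and for the giant component was then
found by Bohman et al.~\cite{B}. We prove their theorem in the following form,
where \emph{whp} means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{th:main}
Let $G$ be a uniformly random tree on $\{1,\dots,n\}$, or the giant component of
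${\cal G}(n,\frac cn)$ for a constant $c>1$. Then whp
$$
 D(G)=(1+o(1))\,\Delta(G)=(1+o(1))\,\frac{\ln n}{\ln\ln n}.
$$
\end{theorem}

For trees this is the statement of~\cite{B}. For the giant component, \cite{B}
gives the order of magnitude, and we are not aware of an earlier determination of
the constant.

The overall plan comes from~\cite{B}: identify each vertex of a central part of
$G$ by a formula, and then describe what is attached to that part. So do the
choice of the kernel as the central part of the giant component, the halving of
paths, and the use of leaves for the lower bound. In~\cite{B} the plan rests on
an extremal theorem for trees of given order and maximum degree. For the giant
component it needs a breadth-first search estimate and an analysis of overlapping
neighborhoods. For random trees it needs a comparison of leaf patterns along
paths, together with bounds on the sizes of balls and on the degrees within them.
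We use none of these steps. Our argument is arranged as follows.

\begin{description}
\item[Section~\ref{general}:] A single cut into pieces of square root size
describes any small tree. This reduces the upper bound to identifying the central
vertices. We also show that the numbers of pendant trees of the various types can
be treated as independent Poisson variables.
\item[Section~\ref{giant}:] A kernel vertex is identified by the \emph{sets} of
pendant trees that occur at a fixed distance from it, one set for each direction.
The comparison that matters involves two disjoint sets of vertices, so no
overlaps arise.
\item[Section~\ref{random}:] In a random tree, a vertex whose small branches have
large total order is identified by these branches. The remaining central vertices
are located by their distances to two such vertices.
\end{description}

Several other works are related. Verbitsky~\cite{V} used separators to bound $D$.
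Poisson branching trees appear in the model of the giant component due to Ding,
Lubetzky and Peres~\cite{DLP}; our Lemma~\ref{lm:Poisson} is a crude form of the
classical description of a random forest as a conditioned branching process.
Ralaivaosaona and Wagner~\cite{RW} showed that repeated fringe subtrees of random
trees have logarithmic order, which is the phenomenon behind
Lemma~\ref{lm:typical}. Verbitsky and Zhukovskii~\cite{VZ} and Anastos, Kwan and
Moore~\cite{AKM} distinguish core vertices by color refinement. That method
corresponds to logic with counting quantifiers, which are not available here.

The further results of~\cite{B}, on extremal trees and on quantifier alternation,
are neither used nor reproved.

\section{Further Notation and Terminology}\label{notation}

We assume that $n$ is large and put
$$
 m=\lceil(\ln n)^{3/2}\rceil,\qquad r=\lceil\sqrt m\,\rceil,\qquad
 \Delta=\Delta(G).
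$$
Thus $\me^{-\Omega(m)}$ is smaller than every fixed negative power of $n$, while
$r=o(\frac{\ln n}{\ln\ln n})$. In either model, a given vertex has degree greater
than $j$ with probability at most $O(1)^j/j!$. (In a random tree the degree is
$1+\mathrm{Bin}(n-2,\frac1n)$, by the Pr\"ufer code.) Hence whp
\begin{equation}\label{eq:Delta}
 \Delta\le(1+o(1))\,\frac{\ln n}{\ln\ln n}\le\ln n .
\end{equation}

Call a formula \emph{cheap} if its depth is at most $\Delta+O(\sqrt m)$. For the
upper bound we need a cheap sentence defining $G$. Boolean combinations of any
length preserve cheapness, and so does adding $O(\sqrt m)$ nested quantifiers.
Every formula below is built in a bounded number of such stages, so the implicit
constants are uniform. A formula \emph{identifies} a vertex $a$ of $G$ if $a$ is
the only vertex of $G$ satisfying it.

The statement ``some walk of length at most $d$ joins $x$ to $y$'' has depth
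$\lceil\log_2d\rceil$: quantify over a midpoint and recurse. We can require all
inner vertices of the walk to satisfy a formula $\psi$, at the cost of adding the
depth of $\psi$. We call this \emph{halving}.

A \emph{branch at $x$} is a component of $G-x$ which is a tree and is joined to
$x$ by exactly one edge. It is rooted at the neighbor of $x$, and is
\emph{small} if it has fewer than $m$ vertices. In a rooted tree, the
\emph{subtree of $x$} consists of $x$ and its descendants. If the tree has at
least $t$ vertices, then there is a vertex whose subtree has at least $t$
vertices while the subtrees of its children have fewer. We call its subtree a
\emph{minimal $t$-subtree}. For an integer $t$ and degrees at most $\Delta$, it
has at most $\Delta t$ vertices.

We quote three standard facts.
\begin{itemize}
\item[(F1)] There are $kN^{N-k-1}$ forests on $N$ labeled vertices that consist
of $k$ trees with prescribed roots. Also,
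$\sum_{s\ge1}\frac{s^{s-1}}{s!}(\lambda\me^{-\lambda})^s=\lambda$ for
$0\le\lambda\le1$. See~\cite[Chapter~5]{S} and~\cite{ER}.
\item[(F2)] A random tree of order $n$ has whp $(\me^{-1}+o(1))n$
leaves~\cite{R}.
\item[(F3)] Let $\rho\in(0,1)$ satisfy $\rho\me^{-\rho}=c\me^{-c}$. Whp the giant
component has $N=(1-\rho/c+o(1))n$ vertices and more than $N$ edges, and its
\emph{core} (the largest subgraph of minimum degree at least $2$) has
$(1-\rho+o(1))N$ vertices~\cite{PW}.
\end{itemize}

\section{General Trees and Forests}\label{general}

\subsection{Describing Small Trees}

Let $\ba=(a_1,\dots,a_j)$ be a tuple of vertices of a graph $H$. Give color $i$
to the neighbors of $a_i$, so that the components of $H-\ba$ become colored
graphs. (A vertex may get several colors or none.) The \emph{shape of $y$ over
$\ba$} is the isomorphism type of the colored component containing $y$, rooted at
$y$. Vertices of $\ba$ have no shape. We write $|\tau|$ for the order of a shape
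$\tau$.

Let $F$ be a connected colored graph and $y\in V(F)$. The number of vertices of
shape $(F,y)$ equals the number of components isomorphic to $F$, multiplied by
the size of the orbit of $y$ under $\Aut(F)$. Consequently,
\begin{itemize}
\item[$(*)$] the numbers of neighbors of $a_i$ of each shape determine, up to
isomorphism and with multiplicities, the colored components adjacent to $a_i$.
\end{itemize}

\begin{lemma}\label{lm:shape}
Let the shape $\tau$ be a tree of maximum degree at most $\Delta$.
\begin{enumerate}
\item[(i)] Some formula of depth at most
$\min(|\tau|,\,\Delta+2\sqrt{|\tau|}+1)$ says, in every graph, that $y$ has shape
$\tau$ over $\ba$.
\item[(ii)] If $0\le\mu\le\Delta$ and $(\mu+1)|\tau|=O(m)$, then some cheap
formula says that exactly $\mu$ vertices have shape $\tau$ over $\ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) To get depth $|\tau|$, name the other $|\tau|-1$ vertices and list all
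equalities and adjacencies among them, $y$ and $\ba$. One more quantifier says
that $y$ and the named vertices have no further neighbors outside $\ba$.

For the second bound put $t=\sqrt{|\tau|}$. As long as at least $t$ vertices of
$\tau$ remain, remove a minimal $t$-subtree and record its top vertex. Let
$\bar z$ list the root $y$ and the recorded vertices, of which there are at most
$t$. Every component of $\tau-\bar z$ has fewer than $t$ vertices.

The formula names the vertices of $\bar z$ other than $y$, and lists the
equalities and adjacencies involving $\bar z$ and $\ba$. For each $z$ in
$\bar z$, it then states how many neighbors of $z$ have each of the shapes over
$(\ba,\bar z)$ that occur among the neighbors of $z$ in $\tau$. It also states
that $z$ has no other neighbors outside $\ba$ and $\bar z$. By $(*)$, this
determines the shape of $y$ over $\ba$. Naming takes at most $t$ quantifiers,
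counting at most $\Delta+1$, and each small shape at most $t$ by the first bound.

(ii) Counting adds $\mu+1$ to the depth in (i). If $|\tau|\le\sqrt m$, use the
first bound of (i). Otherwise $\mu+1=O(\sqrt m)$, and we use the second.
\end{proof}

\subsection{Assembling the Graph}

Given $A\subseteq V(G)$, call two components of $G-A$ \emph{twins} if some
isomorphism between them preserves adjacency to every vertex of $A$.

\begin{lemma}\label{lm:glue}
Let $G$ be connected and let $\emptyset\ne A\subseteq V(G)$. Suppose that
\begin{enumerate}
\item[(i)] every $a\in A$ is identified by a cheap formula $\Phi_a$;
\item[(ii)] every component of $G-A$ is a tree joined to $A$ by at most two
edges;
\item[(iii)] every class of twins has $O(m)$ vertices in total.
\end{enumerate}
Then $D(G)\le\Delta+O(\sqrt m)$.
\end{lemma}

\begin{proof}
Fix an order on $A$. For each $y\notin A$, put on a list the pair $(\ba,\tau)$,
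where $\ba$ consists of the one or two vertices of $A$ adjacent to the component
of $y$, and $\tau$ is the shape of $y$ over $\ba$.

If $(\ba,\tau)$ is listed, then no $b\in A$ has shape $\tau$ over $\ba$.
Otherwise the component of $b$ in $G-\ba$ could be exchanged with an isomorphic
colored component that avoids $A$. This would give an automorphism of $G$ moving
$b$, contrary to (i). Hence $G$ satisfies the sentence which says the following.
\begin{enumerate}
\item Each $\Phi_a$ holds for exactly one vertex $a'$, and $a\mapsto a'$ is an
isomorphism from $G[A]$ onto the subgraph induced by its image $A'$.
\item A vertex lies outside $A'$ if and only if it has shape $\tau$ over $\ba'$
for some listed pair $(\ba,\tau)$.
\item For each listed pair $(\ba,\tau)$ in which the root of $\tau$ has color
$1$, the number of vertices of shape $\tau$ over $\ba'$ equals the corresponding
number $\mu$ in $G$.
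\end{enumerate}
In item 3 we count neighbors of $a_1$, so $\mu\le\Delta$. They lie in one class
of twins, with at most two in each component, so $\mu|\tau|=O(m)$. By
Lemma~\ref{lm:shape} the sentence is cheap.

Suppose that $G'$ satisfies it. Let $F$ be a component of $G-A$ with neighbors
$\ba$, and let $F'$ be a component of $G'-\ba'$ isomorphic to $F$ as a colored
graph. All vertices of $F'$ have listed shapes. By item 2, $F'$ avoids $A'$ and
is therefore a component of $G'-A'$. By item 2 again, every component of $G'-A'$
arises in this way. By item 3 and $(*)$, each $F$ has equally many copies in the
two graphs. So $a\mapsto a'$ extends to an isomorphism from $G$ to $G'$.
\end{proof}

\subsection{Random Forests}

Consider a uniformly random forest on $N\ge8$ labeled vertices with $k$
prescribed roots. For a root $v$ and an unlabeled rooted tree $\tau$, let
$\xi(v,\tau)$ count the children of $v$ whose subtree is isomorphic to $\tau$.
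Put
$$
 \lambda=1-\frac kN,\qquad \beta=\lambda\me^{-\lambda},\qquad
 \theta(\tau)=\frac{\beta^{|\tau|}}{|\Aut(\tau)|}.
$$
We have $\beta\le\me^{-1}$, and there are $s^{s-1}$ rooted trees on $s$ labeled
vertices. Together with (F1), this gives
\begin{equation}\label{eq:theta}
 \theta(\tau)\le\me^{-|\tau|},\qquad
 \sum_{|\tau|=s}\theta(\tau)=\frac{s^{s-1}\beta^s}{s!},\qquad
 \sum_\tau\theta(\tau)=\lambda .
\end{equation}
In the \emph{Poisson model}, the $\xi(v,\tau)$ are instead independent Poisson
variables with means $\theta(\tau)$.

\begin{lemma}\label{lm:Poisson}
The probability of any event determined by $\xi$ is at most $N^2$ times its
probability in the Poisson model.
\end{lemma}

\begin{proof}
Let $j=N-k=\lambda N$; the case $j=0$ is trivial. Fix a possible value $x$ of the
array $\xi$, so that $\sum_{v,\tau}|\tau|\,x(v,\tau)=j$. Exactly $j!/\alpha$
forests have $\xi=x$, where
$\alpha=\prod_{v,\tau}x(v,\tau)!\,|\Aut(\tau)|^{x(v,\tau)}$. The probabilities of
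$\xi=x$ in the forest and in the Poisson model are therefore
$$
 \frac{j!}{\alpha\,kN^{j-1}}\qquad\mbox{and}\qquad
 \frac{\me^{-k\lambda}\beta^j}{\alpha}=\frac1\alpha\left(\frac j{\me N}\right)^j .
$$
Since $j!\le\me\sqrt j\,(j/\me)^j$, their ratio is at most
$\me N\sqrt j/k\le N^2$.
\end{proof}

\section{The Giant Component}\label{giant}

Let $G$ be the giant component, $C$ its core, and $A$ the set of vertices of
degree at least $3$ in $C$. We may assume (F3) and~\eqref{eq:Delta}. In
particular, $C$ is not a cycle and $A\ne\emptyset$. Suppressing the vertices of
degree $2$ in $C$ gives the \emph{kernel} $K$, a multigraph on $A$ of minimum
degree at least $3$. Loops and pairs of parallel edges count as cycles of $K$.

Conditioned on $V(G)$ and $C$, the graph $G$ is the union of $C$ and a uniformly
random forest rooted at $V(C)$, because all these unions have the same number of
edges. Here $\xi(v,\tau)$ is the number of branches at $v$ isomorphic to $\tau$.
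By (F3) we have $\lambda=\rho+o(1)$, so $\beta$ is bounded away from $0$.

\subsection{Upper Bound}

\subsubsection{The Structure of the Kernel}

\begin{lemma}\label{lm:sparse}
Whp the following statements hold.
\begin{enumerate}
\item[(i)] Every component of $G-A$ is a tree joined to $A$ by at most two edges,
and every class of twins has fewer than $m$ vertices in total.
\item[(ii)] Every ball of radius $3r$ in $K$ spans at most one cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{boundary vertex} of a set $U$ is a vertex of $U$ with a neighbor outside
$U$. Let $p=c/n$, $i\le\ln^3n$, $j\in\{0,2\}$ and $t\le13r$. We count the
connected $i$-sets in ${\cal G}(n,p)$ that span at least $i-1+j$ edges and have
at most $t$ boundary vertices. Choose the set, a spanning tree, $j$ further edges
and the possible boundary vertices. The expected number of such sets is at most
$$
 \binom ni\,i^{i-2}\,i^{2j}\,i^{t}\,p^{i-1+j}(1-p)^{(i-t)(n-i)}
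 =O\left(n^{1-j}\,i^{2j+t}\,\me^{ct}\,(c\me^{1-c})^i\right).
$$
Note that $c\me^{1-c}<1$. For $j=0$, $t=3$ and $i\ge m$ the bound is
$\me^{-\Omega(m)}$. For $j=2$ and $t=13r$ it is $n^{-1+o(1)}$, since
$r\ln\ln n=o(\ln n)$. So whp every connected set $U$ with $|U|\le\ln^3n$ has two
properties:
\begin{itemize}
\item[(a)] if $U$ has at most $3$ boundary vertices, then $|U|<m$;
\item[(b)] if $U$ has at most $13r$ boundary vertices, then it spans at most
$|U|$ edges.
\end{itemize}

(i) A component of $G-A$ is either a branch at a vertex of $A$, or the interior
of a subdivided edge of $K$ together with the branches at its vertices. This
gives the first assertion. If a component had at least $m$ vertices, then a
minimal $m$-subtree of it would violate (a). Now a class of twins, together with
its one or two neighbors in $A$, is a connected set of at most $\Delta m+2$
vertices with at most two boundary vertices. Apply (a) again.

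(ii) Suppose that the ball spans two edges outside a breadth-first tree. These
edges and the tree paths from their ends to the center form a connected subgraph
of $K$ with at most $12r+1$ vertices and more edges than vertices. Add to its
vertex set the components of $G-A$ that correspond to its edges. By (i) the
resulting set has $O(rm)$ vertices, and it violates (b).
\end{proof}

For $u,w\in A$ let
$$
 X(u,w)=\{x\in A:\ \dist_K(u,x)=r,\ \dist_K(w,x)=r-1\}.
$$

\begin{lemma}\label{lm:apart}
Assume Lemma~\ref{lm:sparse}(ii), and let $u,v\in A$ be distinct. After possibly
exchanging $u$ and $v$, there is $w\in A$ such that $|X(u,w)|\ge2^{r-1}$ and
$X(u,w)$ is disjoint from $X(v,w')$ for every $w'\in A$.
\end{lemma}

\begin{proof}
Let $H$ be the union of the subgraphs of $K$ induced by the balls of radius $r$
about $u$ and about $v$. Each component of $H$ lies in a ball of radius $3r$, so
it has at most one cycle.

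We look for a bridge $uw$ of $H$ whose $w$-side is a tree not containing $v$.
Suppose that one of the two vertices, say $u$, lies on no cycle of $H$. Then
there are at least three bridges at $u$. At most one leads to a cycle and at most
one leads to $v$, so a third will do. If both vertices lie on cycles of $H$, then
any edge at $u$ that is not on its cycle will do.

Every path of length at most $r$ in $K$ that starts at $u$ or $v$ lies in $H$.
Hence $X(u,w)$ is the set of vertices at depth $r-1$ in the $w$-side, rooted at
$w$. Each vertex of smaller depth has at least two children, so
$|X(u,w)|\ge2^{r-1}$. A path in $H$ from $v$ to $X(u,w)$ passes through $u$ and
is thus longer than $r$. So no vertex of $X(u,w)$ is at distance $r$ from $v$ in
$K$.
\end{proof}

\subsubsection{Identifying the Kernel Vertices}

Let $\Sigma(u,w)$ be the set of isomorphism types of the branches at the vertices
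of $X(u,w)$, without multiplicities. The \emph{signature} of $u\in A$ is the
family $\{\Sigma(u,w):w\in A\}$.

\begin{lemma}\label{lm:signature}
Whp distinct vertices of $A$ have distinct signatures.
\end{lemma}

\begin{proof}
Condition on $V(G)$ and on a core $C$ whose kernel satisfies
Lemma~\ref{lm:sparse}(ii). Take $u,v,w$ as in Lemma~\ref{lm:apart} and any
$w'\in A$. There are at most $n^3$ choices of $u,v,w'$. By
Lemma~\ref{lm:Poisson}, it suffices to show that $\Sigma(u,w)=\Sigma(v,w')$ has
probability $\me^{-\Omega(m)}$ in the Poisson model.

Write $X=X(u,w)$ and choose the integer $s$ with $\beta<|X|\beta^s\le1$. As
$|X|\ge2^{r-1}$, we have $s=\Omega(r)$. Take a path with $s-2$ vertices, rooted at
one end, and attach one leaf to each of two of its first $s-4$ vertices. The path
is the unique longest path from the root. So we obtain
$\binom{s-4}2=\Omega(m)$ pairwise non-isomorphic rooted trees $\tau$ of order $s$,
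none with a nontrivial automorphism.

Each of them belongs to $\Sigma(u,w)$ with probability $1-\exp(-|X|\beta^s)$,
which is bounded away from $0$ and $1$. These events are mutually independent.
They are also independent of $\Sigma(v,w')$, because $X$ and $X(v,w')$ are
disjoint. Thus the two sets agree on all these trees with probability
$\me^{-\Omega(m)}$.
\end{proof}

It remains to express signatures cheaply. We only need the formulas to be correct
in $G$. By Lemma~\ref{lm:sparse}(i), all branches at core vertices are small.
\begin{enumerate}
\item A vertex lies outside $C$ if and only if it lies in a small branch at some
vertex. This is cheap by Lemma~\ref{lm:shape}(i). Hence so is membership in $A$,
which means lying in $C$ and having at least three neighbors in $C$.
\item Distinct vertices of $A$ are adjacent in $K$ if and only if they are joined
in $G$ by a walk of length at most $m$ with no inner vertex in $A$. This is cheap
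by halving. With at most $r$ more quantifiers we express $x\in X(u,w)$.
\item For $|\tau|<m$, Lemma~\ref{lm:shape}(i) gives a cheap formula saying that
some branch at $x$ is isomorphic to $\tau$. Hence ``$\Sigma(u,w)=\Sigma$'' is
cheap for each given set $\Sigma$ of types of small branches. Quantifying over
$w\in A$, we can say cheaply that $u$ has a given signature.
\end{enumerate}
By Lemma~\ref{lm:signature}, whp every vertex of $A$ is identified by a cheap
formula. Lemmas~\ref{lm:glue} and~\ref{lm:sparse}(i) now give
$D(G)\le\Delta+O(\sqrt m)$.

\subsection{Lower Bound}

We state this step in a form that also covers random trees.

\begin{lemma}\label{lm:lower}
Let $G$ have order $N\le n$ and be the union of a fixed graph on $k$ vertices and
a uniformly random forest rooted at these vertices. If $k$ and $N-k$ are both
$\Omega(n)$, then whp $D(G)$ and $\Delta(G)$ are at least
$(1-o(1))\frac{\ln n}{\ln\ln n}$.
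\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and let
$\ell=\lfloor(1-\varepsilon)\frac{\ln n}{\ln\ln n}\rfloor$. Here $\beta$ is
bounded away from $0$. In the Poisson model, the roots independently have exactly
$\ell$ childless children with probability
$\me^{-\beta}\beta^\ell/\ell!=n^{-1+\varepsilon+o(1)}$ each. By
Lemma~\ref{lm:Poisson}, the probability that no vertex of $G$ is adjacent to
$\ell$ leaves is at most $n^2\exp(-n^{\varepsilon+o(1)})=o(1)$.

If $v$ is adjacent to $\ell$ leaves, obtain $G'$ by attaching one more leaf to
$v$. In the $\ell$-round Ehrenfeucht game on $G$ and $G'$, Duplicator wins by
matching leaves at $v$ with leaves at $v$ and copying all other moves. So no
sentence of depth $\ell$ distinguishes the two graphs (see~\cite[Section~3]{PV}),
and $D(G)>\ell$.
\end{proof}

By (F3), the lemma applies to the giant component conditioned on $V(G)$ and $C$.
Together with~\eqref{eq:Delta} and the upper bound, this proves
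Theorem~\ref{th:main} for the giant component.

\section{Random Trees}\label{random}

Now let $G$ be a uniformly random tree on $\{1,\dots,n\}$. Fix a set of vertices,
and condition on the smallest subtree $S$ containing it. Then $G$ is uniform
among the trees containing $S$. In other words, it is the union of $S$ and a
uniformly random forest rooted at $V(S)$.

For the lower bound, take the set $\{1,\dots,\lfloor n/10\rfloor\}$. Then $S$
contains no leaf of $G$ with a larger label, so by (F2) it whp misses at least
$n/4$ vertices. Lemma~\ref{lm:lower} applies.

We turn to the upper bound. The \emph{profile} of a vertex is the multiset of
isomorphism types of the small branches at it. A vertex is a \emph{landmark} if
these branches have at least $m-1$ vertices in total.

\begin{lemma}\label{lm:typical}
Whp the following statements hold.
\begin{enumerate}
\item[(i)] Distinct landmarks have distinct profiles.
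\item[(ii)] If $\mu\ge2$ branches at one vertex are isomorphic to $\tau$, then
$(\mu-1)|\tau|<m$.
\item[(iii)] Every path with $m^3$ vertices contains a landmark.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix vertices $a$ and $b$, possibly equal, and condition on the path $S$ between
them. By Lemma~\ref{lm:Poisson} and the union bound, it is enough to bound each
failure probability by $\me^{-\Omega(m)}$ in the Poisson model.

(i) Let $a\ne b$ be landmarks. The branch at $a$ that contains $b$ is not small.
Indeed, otherwise the branch at $b$ containing $a$ would not be small, and the
other branches at $b$ would have at most $m-2$ vertices in total. The same holds
with $a$ and $b$ exchanged. So the two profiles are given by $\xi(a,\tau)$ and
$\xi(b,\tau)$ for $|\tau|<m$. Fix values $\xi(a,\tau)=\nu_\tau$ with
$\sum_{|\tau|<m}\nu_\tau|\tau|\ge m-1$. By~\eqref{eq:theta}, the values at $b$ are
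the same with probability at most
$$
 \prod_{|\tau|<m}\theta(\tau)^{\nu_\tau}\le\me^{1-m}.
$$

(ii) Take $a=b$. If $(\mu-1)|\tau|\ge m$, then
$\Prob(\xi(a,\tau)\ge\mu)\le\theta(\tau)^\mu/\mu!\le\me^{-m}\theta(\tau)/\mu!$.
By~\eqref{eq:theta}, the sum over all $\tau$ and $\mu$ is at most $\me^{1-m}$.

(iii) Suppose that $S$ has $m^3$ vertices, and put $s=m-1$. Then
$\me\beta\ge\lambda=1-m^3/n$, so $(\me\beta)^s=1-o(1)$. By~\eqref{eq:theta} and
Stirling's formula, $\sum_{|\tau|=s}\theta(\tau)=\Omega(m^{-3/2})$. A vertex with
a branch of order $s$ is a landmark, and the probability that the forest gives no
vertex of $S$ such a branch is $\exp(-\Omega(m^{3/2}))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for random trees]
Assume the conclusions of Lemma~\ref{lm:typical}. The top vertex of a minimal
$m$-subtree is a landmark. So landmarks exist, and every branch without a
landmark is small. Let $A$ be the vertex set of the smallest subtree containing
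all landmarks. We check the hypotheses of Lemma~\ref{lm:glue}.

Each component of $G-A$ is a branch without a landmark, hence small. Twins are
isomorphic branches at one vertex, so by Lemma~\ref{lm:typical}(ii) a class of
twins has fewer than $2m$ vertices.

If a type $\tau$ occurs $\mu\ge0$ times in a profile and $|\tau|<m$, then
$\mu\le\Delta$ and, by Lemma~\ref{lm:typical}(ii), $(\mu+1)|\tau|<3m$. So
Lemma~\ref{lm:shape}(ii) gives a cheap formula saying that $x$ has this profile.
By Lemma~\ref{lm:typical}(i), every landmark is identified by such a formula.

Any other vertex $u\in A$ lies on a path between two landmarks $a$ and $b$ that
has no landmark in its interior. By Lemma~\ref{lm:typical}(iii), this path has
length at most $m^3$. Since $G$ is a tree, $u$ is the only vertex within distance
$\dist(a,u)$ of $a$ and within distance $\dist(b,u)$ of $b$. By halving, $u$ too
is identified by a cheap formula.

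Lemma~\ref{lm:glue} gives $D(G)\le\Delta+O(\sqrt m)$. With~\eqref{eq:Delta} and
the lower bound above, the theorem follows.
\end{proof}

\end{document}
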